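\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{teore}{Theorem}[section]
\newtheorem{lem}[teore]{Lemma}
\newtheorem{pro}[teore]{Proposition}
\newtheorem{coro}[teore]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[teore]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bg}{\mathbf g}
\newcommand{\ff}{\mathbf f}
\newcommand{\ph}{\boldsymbol\phi}
\newcommand{\ps}{\boldsymbol\psi}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Quadratic-type NLS systems in dimension four]{The sharp dichotomy for Schr\"odinger systems with quadratic-type nonlinearities in dimension four}
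\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Schr\"odinger systems in $\R^4$ with general quadratic-type nonlinearities and arbitrary zero-order terms, under mass resonance. For each value of the charge we find the optimal energy level below which the sign of the virial functional decides the dynamics: an $H^1$ solution scatters if the sign is positive, and blows up in finite time otherwise. No symmetry, finite variance or bound on the charge is assumed. As part of the optimality we construct, for all values of the coefficients, blow-up solutions with exactly the charge of the ground states. The construction needs neither uniqueness nor nondegeneracy of the ground states.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the long-time behavior of the solutions of
\begin{equation}\label{sys}
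\begin{cases}
i\alpha_k\partial_tu_k+\gamma_k\Delta u_k-\beta_ku_k=-f_k(\bu),\qquad k=1,\dots,l,\\
\bu(x,0)=\bu_0(x),
\end{cases}
\end{equation}
where $\bu=(u_1,\dots,u_l):\R^4\times\R\to\C^l$, $\alpha_k,\gamma_k>0$, $\beta_k\ge0$, and the $f_k$ grow quadratically. In dimension four such nonlinearities are $L^2$-critical.

The basic example is the system of second harmonic generation,
\begin{equation}\label{shg}
\begin{cases}
i\partial_tu+\Delta u=-2\overline uv,\\
i\partial_tv+\kappa\Delta v-\beta v=-u^2.
\end{cases}
\end{equation}
The value $\kappa=1/2$ is called mass resonance. The phase mismatch $\beta$, when present, breaks both the scaling and the pseudo-conformal invariance. For $\beta=0$, Hayashi, Ozawa and Tanaka \cite{HOT} proved global existence in $H^1(\R^4)$ below the charge of the ground states. Inui, Kishimoto and Nishimura \cite{IKN} obtained scattering in that range, for $\kappa=1/2$ or for radial data, building on Dodson's work \cite{D1,D2}. Blow-up at minimal charge, with $\kappa=1/2$, was characterized in \cite{Dinh}. Radial solutions of negative energy were studied in \cite{IKN2,DF}, and Nguyen and Dinh \cite{ND} showed that they blow up in finite time. For the scalar $L^2$-critical equation, Liu \cite{Liu} recently proved that negative energy forces blow-up for all $H^1$ data. For quadratic systems in dimensions five and six, see \cite{NP2,NP3,IN}.

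The general system \eqref{sys} was introduced by Noguera and Pastor \cite{NP}. Its charge and energy are
\[
Q(\bu)=\sum_k\frac{\alpha_k^2}{\gamma_k}\|u_k\|_{L^2}^2,\qquad E(\bu)=\E(\bu)+L(\bu),
\]
where $\E=K-2P$ is the virial functional and
\[
K(\bu)=\sum_k\gamma_k\|\nabla u_k\|_{L^2}^2,\qquad L(\bu)=\sum_k\beta_k\|u_k\|_{L^2}^2,\qquad P(\bu)=\re\int F(\bu)\,dx,
\]
with $F$ as in (H3) below. Put
\[
Q_*=\inf\{Q(\ph):\ \ph\in H^1\setminus\{0\},\ \E(\ph)\le0\}.
\]
Under the assumptions of \cite{NP}, this is the charge of the ground states of the system with all $\beta_k=0$. In dimension four, the criterion of \cite[Theorems 5.9 and 5.11]{NP} gives global existence if $Q(\bu_0)<Q_*$, and blow-up if $E(\bu_0)<0$ and $x\bu_0\in L^2$. The first condition is shown to be sharp when $\beta_k=0$ for all $k$ or $\beta_k=\alpha_k^2/\gamma_k$ for all $k$, where the pseudo-conformal transformation is available.

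Our aim is to find the optimal form of this criterion for all $\beta_k$. It is governed by the level
\begin{equation}\label{mdef}
m(\nu)=\inf\{E(\ph):\ \ph\in H^1,\ Q(\ph)=\nu,\ \E(\ph)=0\}\in[0,\infty],\qquad\nu>0,
\end{equation}
which is infinite exactly when $\nu<Q_*$. We prove the following.
\begin{itemize}
\item Let $\bu_0\in H^1\setminus\{0\}$ satisfy $E(\bu_0)<m(Q(\bu_0))$. If $\E(\bu_0)>0$, the solution is global and scatters. Otherwise it blows up in finite time in both directions (Theorem \ref{main}).
\item The level is optimal at every charge $\nu\ge Q_*$. There are blow-up solutions with $\E(\bu_0)>0$, charge $\nu$ and energy arbitrarily close to $m(\nu)$. For $\nu=Q_*$ they exist with every energy larger than $m(Q_*)$ (Theorem \ref{sharp}).
\item If $Q(\bu_0)<Q_*$, global existence and scattering hold for data that are merely in $L^2$ (Corollary \ref{L2}).
\end{itemize}
The first statement contains the two conclusions of \cite{NP} quoted above, upgrades the first to scattering, and removes the finite variance from the second. It also reaches new data. For \eqref{shg} with $\kappa=1/2$ and any $\beta>0$, the scattering region contains data of every charge (Remark \ref{example}). The second statement removes the restriction on the $\beta_k$. The constructions of minimal blow-up solutions that we know of in the absence of pseudo-conformal invariance, such as \cite{BCD,RS}, use spectral properties of the linearization at the ground state. These are not available for a general $F$, and we use a monotonicity formula instead. We do not classify the solutions with $E=m(Q)$.

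We need only the first five of the eight assumptions of \cite{NP}. Write $\sigma_k=\alpha_k/\gamma_k$ and $e^{i\sigma\theta}\bz=(e^{i\sigma_1\theta}z_1,\dots,e^{i\sigma_l\theta}z_l)$.
\begin{enumerate}
\item[\bf(H1)] $f_k(\mathbf 0)=0$ for all $k$.
\item[\bf(H2)] The first-order derivatives of the $f_k$ are globally Lipschitz on $\C^l$.
\item[\bf(H3)] For some $F:\C^l\to\C$ we have $f_k=2\,\partial(\re F)/\partial\overline z_k$ for all $k$.
\item[\bf(H4)] $\re F(e^{i\sigma\theta}\bz)=\re F(\bz)$ for all $\theta\in\R$.
\item[\bf(H5)] $F(\lambda\bz)=\lambda^3F(\bz)$ for all $\lambda>0$.
\end{enumerate}
They are in force throughout. For \eqref{shg} we have $F=z_1^2\overline z_2$, and (H4) means $\kappa=1/2$.

Section \ref{s2} collects identities and known estimates. Section \ref{s3} deals with the variational problem \eqref{mdef}. The dichotomy is proved in Section \ref{s4} and its sharpness in Section \ref{s5}. Section \ref{s6} contains the space-time bound that gives scattering.

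\section{Preliminaries}\label{s2}

We use the same symbols for spaces of scalar and of $\C^l$-valued functions, and regard $\alpha,\sigma$ as diagonal matrices. Positive constants $c,C$ may change from line to line, and $a\sim b$ means $ca\le b\le Ca$. Set $\Sigma=\{\bu\in H^1:x\bu\in L^2\}$ and, for an interval $I$,
\[
X(I)=L^\infty(I;L^2)\cap L^2(I;L^4),\qquad Z(I)=L^3(\R^4\times I).
\]
By H\"older's inequality, $\|\bu\|_Z^3\le\|\bu\|_{L^\infty L^2}\|\bu\|_{L^2L^4}^2$. A solution \emph{scatters} if, as $t\to\pm\infty$, it approaches in norm a solution of the linear part of \eqref{sys}.

Replacing $F$ by $\re F$, we assume that $F$ is real. The hypotheses imply $|F(\bz)|\le C|\bz|^3$ and, for $\ff=(f_1,\dots,f_l)$,
\begin{gather}
|\ff(\bz)-\ff(\bz')|\le C(|\bz|+|\bz'|)|\bz-\bz'|,\qquad|\ff(\bz+\bz')-\ff(\bz)-\ff(\bz')|\le C|\bz||\bz'|,\label{lip}\\
\ff(e^{i\sigma\theta}\bz)=e^{i\sigma\theta}\ff(\bz),\qquad\im\sum_k\sigma_k\overline z_kf_k(\bz)=0,\qquad\re\sum_k\overline z_kf_k(\bz)=3F(\bz).\label{gauge}
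\end{gather}
See \cite[Section 2]{NP}. The second bound in \eqref{lip} follows by integrating $(D\ff(\bz+s\bz')-D\ff(s\bz'))\bz'$ over $0\le s\le1$.

Two reductions will be used. Multiplying a solution by $e^{i\sigma\mu t}$ replaces $\beta_k$ by $\beta_k-\mu\sigma_k\alpha_k$, and subtracts $\mu Q$ from both $E$ and $m(Q)$. Hence \emph{we assume from now on that $\min_k\beta_k=0$}. Also, $\overline\bu(x,-t)$ solves the system with potential $F(\overline\bz)$, which satisfies (H1)--(H5) and has the same function $m$. So it is enough to treat one direction of time.

To a function $\bu$ we attach the densities
\[
\rho=\sum_k\sigma_k\alpha_k|u_k|^2,\quad\tilde\rho=\sum_k\gamma_k|u_k|^2,\quad j=\sum_k\alpha_k\im(\overline u_k\nabla u_k),\quad S=\sum_k\gamma_k\re(\nabla\overline u_k\otimes\nabla u_k).
\]
The Cauchy--Schwarz inequality gives $j\otimes j\le\rho S$. For real $\theta(x)$, multiplication by $e^{i\sigma\theta}$ preserves $Q,L,P$, while
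\begin{equation}\label{phase}
K(e^{i\sigma\theta}\bu)=K(\bu)+2\int\nabla\theta\cdot j+\int|\nabla\theta|^2\rho .
\end{equation}
The dilation $\ph\mapsto\lambda^2\ph(\lambda\,\cdot)$ preserves $Q,L$ and multiplies $K,P$ by $\lambda^2$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{unc}
\int_{|x-y|<R}\rho\,dx\le CR^2K(\bu).
\end{equation}

\begin{lem}\label{laws}
Let $\bu$ be a regular solution of \eqref{sys} with $\ff(\bu)$ replaced by $\ff(\bu)+\bg$. Here $F$ may depend on $t$. Then
\[
\partial_t\rho=-2\dv j+q,\qquad\partial_tj=-2\dv S+\tfrac12\nabla\Delta\tilde\rho+\nabla[F(\bu)]+r,
\]
where $q=-2\sum_k\sigma_k\im(\overline u_kg_k)$ and $r=\sum_k\big(\nabla\re(\overline u_kg_k)-2\re(\overline g_k\nabla u_k)\big)$.
\end{lem}

\begin{proof}
Write $\alpha_k\partial_tu_k=ih_k$. Then $\partial_t\rho=-2\sum\sigma_k\im(\overline u_kh_k)$ and $\partial_tj=\sum\re(\overline u_k\nabla h_k-\overline h_k\nabla u_k)$. Insert $h_k=\gamma_k\Delta u_k-\beta_ku_k+f_k+g_k$, and use \eqref{gauge} and $\nabla[F(\bu)]=\sum\re(\overline f_k\nabla u_k)$.
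\end{proof}

In particular, for $H^1$ solutions of \eqref{sys}, the function $V_a=\int a\rho$ satisfies
\begin{equation}\label{vir}
V_a'=2\int\nabla a\cdot j,\qquad V_a''=\int\big(4D^2a:S-\tilde\rho\,\Delta^2a-2F(\bu)\Delta a\big).
\end{equation}
This holds if $a\in C^4$ is bounded together with its derivatives, or if $\bu_0\in\Sigma$ and $a$ is a polynomial of degree at most two (cf.\ \cite[Theorems 5.1 and 5.5]{NP}). For $V=V_{|x|^2}$ it reads $V''=8\E(\bu)$.

Let $U(t)=\mathrm{diag}(e^{it\Delta/\sigma_k})$. We use the Strichartz estimates with the exponents of $X$ and $Z$ and their duals, including the endpoint \cite{KT}. Two more linear results will be needed.

\begin{lem}\label{lin}
\begin{enumerate}
\item[(i)] \textup{(Local smoothing \cite{CS}.)} If $\chi\in C_c^\infty(\R^4\times\R)$, then $\|\chi U(t)\ph\|_{L^2H^{1/2}}\le C_\chi\|\ph\|_{L^2}$. In particular, $\ph\mapsto U(t)\ph$ is compact from $L^2$ to $L^2_{loc}(\R^5)$.
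\item[(ii)] \textup{(Inverse Strichartz theorem \cite{BV}; see also \cite[Section 4]{KV}.)} Let $\phi_n$ be bounded in $L^2(\R^4)$ with $\|e^{it\Delta}\phi_n\|_{Z(\R)}\ge c$. Then, along a subsequence and for suitable $\lambda_n,\xi_n,x_n,t_n$, the functions $\lambda_n^2e^{-i\xi_n\cdot x}(e^{it_n\Delta}\phi_n)(\lambda_nx+x_n)$ have a nonzero weak limit in $L^2$.
\end{enumerate}
\end{lem}

By Minkowski's inequality, the estimate in (i) extends to equations with a forcing term in $L^1L^2$.

By \cite[Section 3]{NP}, $H^1$ solutions conserve $Q$ and $E$ and continue as long as $K$ stays bounded. The following facts on $L^2$ solutions are also standard (cf.\ \cite{TVZ,KV}). They hold, with uniform constants, when $F$ depends on $t$ and satisfies (H1)--(H5) uniformly.

\begin{lem}\label{local}
\begin{enumerate}
\item[(i)] Each $\bu_0\in L^2$ has a unique maximal solution in $C_tL^2\cap L^3_{t,loc}L^3_x$, and $Q$ is conserved. If $\|\bu\|_{Z(I)}\le A$, then $\|\bu\|_{X(I)}+\|\ff(\bu)\|_{L^1(I;L^2)}\le C(A,Q)$, and $H^1$ regularity persists on $I$. If the $Z$ norm is finite on the forward lifespan, then $\bu$ is global and scatters forward in $L^2$, and also in $H^1$ if $\bu_0\in H^1$.
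\item[(ii)] There is $\eta_0>0$ with the following property. If $t_0\in I$ and the linear evolution of $\bu(t_0)$ has $Z(I)$ norm at most $\eta_0$, then $\|\bu\|_{Z(I)}\le2\eta_0$.
\item[(iii)] Suppose $\|\tilde\bu\|_{Z(I)}\le A$, and $\tilde\bu$ satisfies Duhamel's formula with datum $\ph$ up to an error of size $\eps\le\eps_0(A)$ in $L^\infty L^2\cap Z(I)$. Then the solution with datum $\ph$ exists on $I$ and is within $C(A)\eps$ of $\tilde\bu$ in that space.
\end{enumerate}
\end{lem}

All three statements come from the Strichartz estimates, applied on subintervals with small $Z$ norm, together with
\[
\|\ff(\bu)-\ff(\bv)\|_{L^{3/2}_{x,t}}\le C(\|\bu\|_Z+\|\bv\|_Z)\|\bu-\bv\|_Z,\qquad\|\nabla\ff(\bu)\|_{L^{3/2}_{x,t}}\le C\|\bu\|_Z\|\nabla\bu\|_Z .
\]

\section{The threshold energy}\label{s3}

The properties of $m$ that we need all follow from one compactness statement.

\begin{lem}\label{cpt}
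Let $\ph_n\in H^1\setminus\{0\}$ have bounded charge, and assume $\limsup\E(\ph_n)/K(\ph_n)\le0$. Set $\lambda_n=K(\ph_n)^{-1/2}$. Then, along a subsequence and for some $x_n\in\R^4$,
\[
\lambda_n^2\ph_n(\lambda_n\cdot+x_n)\rightharpoonup\ph\ \text{ in }H^1,\qquad\ph\ne0,\qquad\E(\ph)\le0 .
\]
\end{lem}

\begin{proof}
After a dilation, $K(\ph_n)=1$. We apply the profile decomposition of \cite[Proposition 3.1]{HK}, whose proof is the same for vector-valued functions. Along a subsequence, for every $J$,
\[
\ph_n=\sum_{i\le J}\ph^i(\cdot-x_n^i)+\mathbf r_n^J .
\]
Here $\ph^i$ is the weak limit of $\ph_n(\cdot+x_n^i)$, the translations diverge from each other, $\sum_iK(\ph^i)\le1$, and $\lim_J\limsup_n\|\mathbf r_n^J\|_{L^3}=0$. Since $P$ is Lipschitz on bounded subsets of $L^3$,
\[
2\sum_iP(\ph^i)=\lim2P(\ph_n)\ge1\ge\sum_iK(\ph^i).
\]
Hence some nonzero profile satisfies $K\le2P$.
\end{proof}

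\begin{lem}\label{var}
Let $\nu>0$.
\begin{enumerate}
\item[(i)] We have $m(\nu)=\inf\{L(\ph):0<Q(\ph)\le\nu,\ \E(\ph)\le0\}$. This infimum is finite if and only if $\nu\ge Q_*$, and then it is attained.
\item[(ii)] For each $b<m(\nu)$ there is $\delta\in(0,1)$ such that
\begin{equation}\label{coer}
\E(\ph)\ge\delta K(\ph)\quad\text{whenever }Q(\ph)\le\nu\text{ and }L(\ph)\le b .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{cpt} and weak lower semicontinuity, the infimum in (i) and the one defining $Q_*$ are attained when they are finite. The former is at most $m(\nu)$, since $E=L$ where $\E=0$.

Conversely, let $0<Q(\ph)\le\nu$ and $\E(\ph)\le0$. We show that $m(\nu)\le L(\ph)$. Multiplying $\ph$ by $K/(2P)\le1$, we may assume $\E(\ph)=0$, and then only the case $Q(\ph)<\nu$ needs an argument. As $\min\beta_k=0$, there is $\bw\in C_c^\infty$ with $Q(\bw)=\nu$ and $L(\bw)=0$. Put $\ph_{s,\lambda}=\ph+s\lambda^2\bw(\lambda\,\cdot)$. As $\lambda\to0$, uniformly for $s\in[0,1]$,
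\begin{equation}\label{fill}
(K,P,L,Q)(\ph_{s,\lambda})\to\big(K(\ph),P(\ph),L(\ph),Q(\ph)+s^2\nu\big).
\end{equation}
Multiply $\ph_{s,\lambda}$ by its ratio $K/(2P)$, which tends to $1$, and choose $s$ so that the resulting charge is $\nu$. This gives $m(\nu)\le L(\ph)+o(1)$, and (i) follows.

If (ii) failed, Lemma \ref{cpt} would produce $\ph\ne0$ with $Q(\ph)\le\nu$, $L(\ph)\le b$ and $\E(\ph)\le0$. This contradicts (i).
\end{proof}

The conditions in \eqref{coer} involve only the norms $\|\phi_k\|_{L^2}$, and they persist when these norms decrease. They are therefore stable under cutoffs, mollifications and multiplication of the components by phases.

\section{Scattering versus blow-up}\label{s4}

\subsection{The dichotomy}
We can now state the main result.

\begin{teore}[Dichotomy below the threshold]\label{main}
Assume \textup{(H1)--(H5)}. Let $\bu_0\in H^1(\R^4)\setminus\{0\}$ satisfy
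\[
E(\bu_0)<m(Q(\bu_0)),
\]
and let $\bu$ be the solution of \eqref{sys}, with maximal interval $(-T_*,T^*)$.
\begin{enumerate}
\item[(i)] If $K(\bu_0)>2P(\bu_0)$, then $T_*=T^*=\infty$, and $\bu$ is bounded and scatters in $H^1$.
\item[(ii)] If $K(\bu_0)\le2P(\bu_0)$, then $T_*<\infty$ and $T^*<\infty$.
\end{enumerate}
\end{teore}

The proof combines the potential well argument of Payne and Sattinger \cite{PS} with Proposition \ref{blow} and Theorem \ref{bound} below.

\begin{proof}
Let $\nu=Q(\bu_0)$ and $E_0=E(\bu_0)$. If $\E(\bu(t))\le0$, then $L(\bu(t))\ge m(\nu)$ by Lemma \ref{var}(i), and so $\E(\bu(t))\le E_0-m(\nu)<0$. By continuity, $\E(\bu(t))$ never changes sign. In case (ii), Proposition \ref{blow} applies.

In case (i) we have $L(\bu(t))\le E_0$ for all $t$. Then \eqref{coer} gives $\delta K(\bu(t))\le E_0$, so $\bu$ is global and bounded. By Theorem \ref{bound} it belongs to $Z(\R)$, and by Lemma \ref{local}(i) it scatters.
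\end{proof}

\begin{obs}\label{example}
Consider \eqref{shg} with $\kappa=1/2$ and $\beta>0$. The sharp Sobolev inequality $\|u\|_{L^4}^2\le(3/(32\pi^2))^{1/2}\|\nabla u\|_{L^2}^2$ shows that $\E(u,v)>0$ if $(u,v)\ne0$ and $\|v\|_{L^2}^2<8\pi^2/3$. Hence $m(\nu)\ge8\pi^2\beta/3$ for every $\nu$. Whatever its charge, a solution with $E<8\pi^2\beta/3$ therefore scatters if $\|v_0\|_{L^2}^2<8\pi^2/3$, and blows up otherwise.
\end{obs}

\begin{obs}
Assume in addition (H6)--(H8) of \cite{NP}, and let $\ps$ be a ground state with frequency $\omega$, for arbitrary $\beta_k$. Put $d=(L+\omega Q)(\ps)$. By \cite[Lemma 4.5 and Corollary 4.12]{NP}, $K(\ps)=2P(\ps)=2d$ and $m(\nu)\ge d-\omega\nu$. Since $(E+\omega Q)(a\ps)=(3a^2-2a^3)d$, the datum $a\ps$ scatters for $0<a<1$ and blows up for $a>1$.
\end{obs}

\subsection{Blow-up without symmetry or finite variance}
The next proof adapts the argument of Liu \cite{Liu}, which refines the localized virial method of \cite{OT}. The weight, and the idea of bounding the exterior error linearly in the radial derivative, are taken from \cite{Liu}. In dimension four the endpoint Strichartz estimate shortens the argument.

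\begin{pro}\label{blow}
Let $\bu$ be an $H^1$ solution of \eqref{sys} with $\E(\bu(t))\le-\delta<0$ on $[0,T^*)$. Then $T^*<\infty$.
\end{pro}

\begin{proof}
For $R\ge1$ and $r=|x|$, set
\[
a(x)=\int_0^r2s\,e^{-(s/R-1)_+^5}\,ds,\qquad w(x)=\min\{(r/R-1)_+^4,1\}.
\]
Then $a=r^2$ for $r\le R$ and $a\sim R^2$ for $r\ge R$. Differentiation gives $|\nabla a|\le C\min\{r,R\}$, $|\Delta^2a|\le CR^{-2}$ and
\[
2-a_{rr}\ge w,\qquad2-a_r/r\ge0,\qquad0\le8-\Delta a\le Cw .
\]
With $D(t)^2=\sum_k\gamma_k\int w|\partial_ru_k|^2$, identity \eqref{vir} yields
\begin{equation}\label{b1}
V_a''\le-8\delta-4D^2+C\int w|\bu|^3+CR^{-2}.
\end{equation}

Suppose that $\|\bu(t)\|_{L^2(r>R)}\le\eta$ on $[0,T]$, where $\eta$ is small and independent of $R$. For $h=1,\frac12,\frac14,\dots$, let $\zeta_h$ be a radial cutoff equal to $0$ for $r\le(1+h/4)R$ and to $1$ for $r\ge(1+h/2)R$. Then $w\le\sum_hh^4\zeta_h^2$, and $w\ge ch^4$ on the support of $\zeta_h$. Consequently
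\[
\|[\Delta,\zeta_h]\bu\|_{L^2}\le g_h:=Ch^{-3}(R^{-1}D+R^{-2}),\qquad\|\zeta_h\ff(\bu)\|_{L^{4/3}}\le C\eta\|\zeta_h\bu\|_{L^4}.
\]
Given $t\le T$, split $[0,t]$ into at most $1+\int_0^tg_h$ intervals on each of which $\int g_h\le1$. On each of them, the Strichartz estimate for $\zeta_h\bu$ gives
\[
\|\zeta_h\bu\|_{L^2L^4}\le C+C\eta\|\zeta_h\bu\|_{L^2L^4},
\]
and we absorb the last term. Since $\int\zeta_h^2|\bu|^3\le\eta\|\zeta_h\bu\|_{L^4}^2$, summing over the intervals and then over $h$ gives
\[
\int_0^t\!\!\int w|\bu|^3\le C+C\int_0^t(R^{-1}D+R^{-2}).
\]
Insert this in the integral of \eqref{b1} and use $CR^{-1}D-4D^2\le CR^{-2}$. For large $R$ we get $V_a'(t)\le V_a'(0)+C-4\delta t$. Therefore
\begin{equation}\label{b2}
V_a(t)+\delta t^2\le V_a(0)+\frac{(|V_a'(0)|+C)^2}{4\delta},\qquad0\le t\le T.
\end{equation}

By dominated convergence, the right-hand side is $o(R^2)$. For a fixed large $R$, independent of $T$, \eqref{b2} thus improves the assumption to $\|\bu(t)\|_{L^2(r>R)}\le\eta/2$. By continuity, \eqref{b2} holds on all of $[0,T^*)$, which bounds $T^*$.
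\end{proof}

\section{Sharpness and blow-up at minimal charge}\label{s5}

In this section we show that the level $m(\nu)$ cannot be raised at any charge. Define
\[
m_-(\nu)=\inf\{L(\ph):Q(\ph)\le\nu,\ \E(\ph)<0\}\ge m(\nu).
\]
Note that $m_-(Q_*)=\infty$, because the condition $\E<0$ survives multiplication by a constant slightly less than one.

\begin{teore}[Optimality of the threshold]\label{sharp}
Let $Q_*\le\nu<\infty$ and $e>m(\nu)$, with $e\ne m_-(\nu)$. There is $\bu_0\in\Sigma$ with
\[
Q(\bu_0)=\nu,\qquad E(\bu_0)=e,\qquad K(\bu_0)>2P(\bu_0),
\]
whose solution blows up at a finite time $T>0$. If $e<m_-(\nu)$, in particular if $\nu=Q_*$, it can be chosen so that $K(\bu(t))\sim(T-t)^{-2}$.
\end{teore}

\subsection{The case $e>m_-(\nu)$}
Take $\ph$ with $Q(\ph)\le\nu$, $\E(\ph)<0$ and $L(\ph)<e$. By shrinking $\ph$ slightly, approximating it and using \eqref{fill}, we may assume $\ph\in C_c^\infty$ and $Q(\ph)=\nu$. After a dilation, $E(\ph)<0$.

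By \eqref{phase} there is $t_1>0$ such that $\bu_0=e^{-i\sigma|x|^2/(4t_1)}\ph$ has energy $e$. Then $\E(\bu_0)=e-L(\ph)>0$. If the solution existed on $[0,t_1]$, the bound $V''\le8e$ and \eqref{phase} would give
\[
V(t_1)\le V(0)+t_1V'(0)+4et_1^2=4t_1^2E(\ph)<0,
\]
which is impossible.

\subsection{The case $e<m_-(\nu)$}
Fix $b\in(e,m_-(\nu))$ and let $\mathcal B=\{\ph\in H^1:Q(\ph)\le\nu,\ L(\ph)\le b\}$. Choose $\epsilon\in(0,1)$ with $(1+\epsilon)b<m_-(\nu)$. For $\ph\in\mathcal B$ and $s^2=1+\epsilon(1-Q(\ph)/\nu)$ we have $Q(s\ph)\le\nu$ and $L(s\ph)<m_-(\nu)$. Thus $\E(s\ph)\ge0$, that is, $2P(\ph)\le K(\ph)/s$. Hence
\begin{equation}\label{gn}
\E(\ph)\ge c\,(\nu-Q(\ph))K(\ph),\qquad\ph\in\mathcal B.
\end{equation}
This inequality lets $\E$ control the tail of a function.

\begin{lem}\label{tail}
There is $\eta>0$ such that the following holds. If $\ph\in\mathcal B$, $Q(\ph)=\nu$ and $\int_{|x|>R_0}\rho\le\eta$, then for $R\ge4R_0$
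\[
\int_{|x|>R}\big(R_0^{-2}|\ph|^2+|\nabla\ph|^2+|\ph|^3\big)\le C\big(\E(\ph)+R_0^2R^{-4}\big).
\]
\end{lem}

\begin{proof}
Let $\mu(R)=\int_{|x|>R}\rho$ and $R\ge R_0$. Take nonnegative cutoffs with $\chi^2+\zeta^2=1$, where $\chi=1$ for $|x|\le R$ and $\chi=0$ for $|x|\ge2R$. Then
\[
K(\chi\ph)+K(\zeta\ph)\le K(\ph)+CR^{-2}\mu(R),\qquad|P(\ph)-P(\chi\ph)|\le C\int\zeta^2|\ph|^3\le C\eta^{1/2}K(\zeta\ph).
\]
For small $\eta$ it follows that $\E(\chi\ph)+\frac12K(\zeta\ph)\le\E(\ph)+CR^{-2}\mu(R)$. By \eqref{gn} and \eqref{unc}, $\E(\chi\ph)\ge c\mu(2R)R_0^{-2}$. So
\[
\int_{|x|>2R}\big(R_0^{-2}|\ph|^2+|\nabla\ph|^2+|\ph|^3\big)\le C\big(\E(\ph)+R^{-2}\mu(R)\big).
\]
Apply this twice, starting from $\mu\le\nu$.
\end{proof}

Let $\ps$ attain the infimum in Lemma \ref{var}(i). By \eqref{gn}, $\E(\ps)=0$ and $Q(\ps)=\nu$. By Lemma \ref{tail}, $\ps\in\Sigma$. As in \cite{Ban}, the inequality $\E(e^{is\sigma\theta}\ps)\ge0$ for all $s\in\R$ implies
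\begin{equation}\label{nocur}
\int\nabla\theta\cdot j(\ps)=0\quad\text{for smooth $\theta$ with }|\nabla\theta|\le C(1+|x|).
\end{equation}
After a translation and a dilation, $\ps$ satisfies $\int x\rho=0$ and $\int|x|^2\rho=v_0:=4(e-m(\nu))$.

Following the scheme of Merle \cite{Merle}, we start ever closer to the singular time and look for uniform bounds. For $\tau>0$, let $\bu^\tau(t)$, $t\ge\tau$, be the solution with
\[
\bu^\tau(x,\tau)=\tau^{-2}e^{i\sigma|x|^2/(4\tau)}\ps(x/\tau).
\]
By \eqref{phase} and \eqref{nocur}, it has charge $\nu$ and energy $e$. While it lies in $\mathcal B$ we have $\E\ge0$, hence $L\le e<b$. So it never leaves $\mathcal B$. By \eqref{vir}, $\int x\rho=0$ at all times.

Fix $a\in C_c^\infty$ with $0\le a\le|x|^2$ and $a=|x|^2$ for $|x|\le1$. Below, $\eps(t)$ denotes various nondecreasing functions, independent of $\tau$, that tend to $0$ as $t\to0$.

\begin{lem}\label{unif}
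There is $t_0>0$ such that, for $0<\tau<t_0$, the solution $\bu^\tau$ exists on $[\tau,t_0]$ and satisfies there
\[
0\le m(\nu)-L(\bu^\tau)\le\eps(t),\qquad(v_0-\eps(t))t^2\le V_a\le V\le4et^2,\qquad K(\bu^\tau)\le Ct^{-2}.
\]
\end{lem}

\begin{proof}
We work within the lifespan of $\bu=\bu^\tau$. Put $\bv=e^{-i\sigma|x|^2/(4t)}\bu$ and $H(t)=\E(\bv(t))\ge0$.

\smallskip\noindent\emph{Step 1. A monotonicity formula.}
From \eqref{phase} and $V''=8\E(\bu)$ we obtain
\[
H=e-L(\bu)-\tfrac14(V/t)',\qquad(V/t)''=8H/t .
\]
At $t=\tau$ we have $V/t=v_0\tau$ and $(V/t)'=v_0$. The first identity gives $(V/t)'\le4e$, so $V\le4et^2$. Together they give
\begin{equation}\label{mono}
H(t)+2\int_\tau^tH(s)\,\frac{ds}s=m(\nu)-L(\bu(t)).
\end{equation}
In particular $H\le m(\nu)$. The bound on $V$ and \eqref{unc} give $K(\bv)\ge ct^{-2}$, so that $\E(\bv)\le Ct^2K(\bv)$. Apply Lemma \ref{var}(ii) to $\bv$, at levels tending to $m(\nu)$. It shows that both sides of \eqref{mono} are at most $\eps(t)$.

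\smallskip\noindent\emph{Step 2. The variance stays near the origin.}
Since $V\le4et^2$, Lemma \ref{tail} applies to $\bv(t)$ with $R_0=C_1t$. For small $t$,
\begin{equation}\label{ext}
\int_{|x|>1}\big(t^{-2}|\bv|^2+|\nabla\bv|^2+|\bv|^3\big)\le C(H+t^2).
\end{equation}
By \eqref{vir}, in terms of the densities of $\bu$,
\[
t(V_a/t)''=\int\Big(4D^2a:S-\tilde\rho\,\Delta^2a-2F(\bu)\Delta a-\frac4t\nabla a\cdot j+\frac2{t^2}a\rho\Big).
\]
For $|x|\le1$ the integrand is $8$ times the density of $\E(\bv)$. For $|x|>1$ it is bounded by a multiple of the integrand in \eqref{ext}. Thus $|(V_a/t)''|\le C(H/t+t)$, and by Step 1 its integral over $[\tau,t]$ is at most $\eps(t)$.

At $t=\tau$, both $V_a/t^2$ and $(V_a/t)'$ tend to $v_0$ as $\tau\to0$, by \eqref{nocur} and dominated convergence. Integrating twice, we find $V_a(t)\ge(v_0-\eps(t))t^2$.

\smallskip\noindent\emph{Step 3. The bound on $K$.}
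We claim that $t^2K(\bv(t))\le C$ for $\tau\le t\le t_0$, for some $t_0$ and $C$. If not, there are $\tau_n\le t_n\to0$ such that $\bw_n(y)=t_n^2\bv^{\tau_n}(t_ny,t_n)$ satisfies $K(\bw_n)\to\infty$. Also $\E(\bw_n)\le t_n^2\eps(t_n)$.

The weak limit given by Lemma \ref{cpt} lies in $\mathcal B$. By \eqref{gn} it has charge $\nu$, so the convergence is strong in $L^2$. Hence the densities $\rho_n$ of $\bw_n$ satisfy $\rho_n(\cdot+y_n)\rightharpoonup\nu\delta_0$ for some $y_n$. Their second moments are bounded and their first moments vanish, so $y_n\to0$. Therefore $\mu_n(R)=\int_{|y|>R}\rho_n\to0$ for every $R>0$.

By Lemma \ref{tail}, $\mu_n(R)\le C(t_n^2\eps(t_n)+R^{-4})$ for $R\ge4C_1$. It follows that
\[
t_n^{-2}V_a(t_n)\le C\int\min\{|y|^2,t_n^{-2}\}\rho_n\,dy=2C\int_0^{1/t_n}R\mu_n(R)\,dR\longrightarrow0,
\]
which contradicts Step 2. Finally, $K(\bu)\le2K(\bv)+CV/t^2\le Ct^{-2}$, and so $\bu$ exists up to $t_0$.
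\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sharp}]
The functions $\bu^\tau(t_0)$ are bounded in $\Sigma$, so they converge in $L^2$ along a sequence $\tau\to0$. By Lemmas \ref{unif} and \ref{local}(iii), $\bu^\tau$ converges in $C([t,t_0];L^2)$, for each $t>0$, to a solution $\bu$ on $(0,t_0]$. It takes values in $\Sigma$, has charge $\nu$ and energy at most $e$, and inherits the bounds of Lemma \ref{unif}. With \eqref{unc} these give $K(\bu(t))\sim t^{-2}$.

Since $V''$ is bounded and $V\le4et^2$, we have $V(0^+)=V'(0^+)=0$. Moreover $V''\le8(E(\bu)-m(\nu)+\eps(t))$. Comparing with $V\ge(v_0-\eps(t))t^2$ gives $E(\bu)\ge e$. Hence $E(\bu)=e$ and $\E(\bu(t))\ge e-m(\nu)>0$. Carrying out the construction for $F(\overline\bz)$ and reversing time completes the proof.
\end{proof}

\section{Space-time bounds and scattering}\label{s6}

It remains to prove the following estimate.

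\begin{teore}\label{bound}
Let $\nu>0$ and $0\le b_0<m(\nu)$. There is $C$ such that $\|\bu\|_{Z(I)}\le C$ for every $L^2$ solution of \eqref{sys} on an interval $I$ with $Q(\bu)\le\nu$ and $\sup_IL(\bu(t))\le b_0$.
\end{teore}

Since $m(\nu)=\infty$ for $\nu<Q_*$ and $L\le CQ$, it has an immediate consequence.

\begin{coro}\label{L2}
If $\bu_0\in L^2$ and $Q(\bu_0)<Q_*$, the solution of \eqref{sys} is global and scatters in $L^2$.
\end{coro}

We use a minimal counterexample, as in \cite{KM,TVZ}. We exclude it by Dodson's strategy \cite{D1,D2}, which was carried out for \eqref{shg} with $\beta=0$ in \cite{IKN}. It consists of a long-time Strichartz estimate and a truncated interaction Morawetz inequality with a smoothed scale. Two features of \eqref{sys} need attention: it is not scale invariant, and $L$ is not conserved. We also work with finite differences in place of frequency projections, so that \eqref{lip} is all the regularity needed.

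\subsection{A compact family of systems}
Let $\Omega=\mathrm{diag}(\beta_k/\alpha_k)$, and let $\mathbb T^l$ be the group of diagonal unitary matrices. For $p=(A,\lambda)$ in the compact space $\mathbb T^l\times[0,\infty]$, set
\[
F^p(t,\bz)=F(Ae^{-i\lambda t\Omega}\bz)\quad(\lambda<\infty),\qquad F^p(t,\bz)=\int F(AA'\bz)\,dA'\quad(\lambda=\infty).
\]
Here $dA'$ is the Haar probability measure of the closure of $\{e^{is\Omega}:s\in\R\}$. Let $(\mathrm S_p)$ be system \eqref{sys} with no zero-order terms and with the nonlinearity $\ff^p$ derived from $F^p$. If $\bu$ solves \eqref{sys}, then $e^{it\Omega}\bu$ solves $(\mathrm S_p)$ with $p=(\mathrm{Id},1)$.

The $F^p(t,\cdot)$ satisfy (H1)--(H5) uniformly. Each $(\mathrm S_p)$ is invariant under space translations and under the boosts
\[
\bu\mapsto e^{i\sigma(\xi\cdot x-t|\xi|^2)}\bu(x-2t\xi,t).
\]
The family as a whole is also invariant under time translations, $\mathbb T^l$ and scaling. Let $G$ be the group generated by translations, boosts, dilations and $\mathbb T^l$, acting on data in $L^2$ and correspondingly on $p$. Any sequence in $G$ has a subsequence that either converges in $G$ or tends to zero in the weak operator topology, together with its inverses.

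Fix $\omega>0$ with $b:=b_0+\omega\nu<m(\nu)$, and put $\mathcal Q=L+\omega Q$. This functional is the same for all $p$. As $K,Q,L$ are $\mathbb T^l$-invariant, \eqref{coer} gives, for all $p$ and $t$,
\begin{equation}\label{coerp}
K(\ph)-2\int F^p(t,\ph)\ge\delta K(\ph)\quad\text{if }Q(\ph)\le\nu\text{ and }\mathcal Q(\ph)\le b .
\end{equation}
We write $\mathcal I\bg(t)=i\int_{-\infty}^tU(t-s)\alpha^{-1}\bg(s)\,ds$.

\begin{lem}\label{avg}
Let $p_n\to p$ and $\bv\in Z(\R)$. Let the endpoints of the intervals $J_n$ converge in $[-\infty,\infty]$ to those of $J$, and set $\bg_n=1_{J_n}\ff^{p_n}(\bv)-1_J\ff^p(\bv)$. Then $\bg_n\rightharpoonup0$ in $L^{3/2}(\R^5)$, and $\mathcal I\bg_n\to0$ in $L^\infty L^2\cap Z(\R)$.
\end{lem}

\begin{proof}
By \eqref{lip}, density and the Strichartz estimates, we may assume that $\bv$ is a step function with compact support. For fixed $\bz$ we have $\ff^{p_n}(\cdot,\bz)\to\ff^p(\cdot,\bz)$ weakly-$*$ in $L^\infty(\R)$. When $\lambda_n\to\infty$ this is Weyl's equidistribution theorem. So the $\bg_n$ are uniformly bounded, have a common compact support and tend weakly to zero.

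By the compactness in Lemma \ref{lin}(i) and duality, $U(-t)\mathcal I\bg_n(t)\to0$ in $L^2$ for each $t$. The convergence is uniform, because these functions of $t$ are equi-Lipschitz and locally constant outside a fixed compact interval. Interpolation with the bound in $L^2L^4$ gives convergence in $Z$.
\end{proof}

With Lemma \ref{local}(iii), this shows that solutions depend continuously on $(p,\bu_0)$, in $L^\infty L^2\cap Z$, on any interval where the limit solution has finite $Z$ norm.

\subsection{Reduction to a minimal solution}
Call a solution of some $(\mathrm S_p)$ on an interval \emph{admissible} if $Q\le\nu$ and $\mathcal Q\le b$ throughout that interval. Let $\Lambda(s)$ be the supremum of the $Z$ norms of admissible solutions with charge at most $s$. It is finite for small $s$, and we must show that $\Lambda(\nu)<\infty$. Assume the contrary, and set
\[
\nu_c=\sup\{s\le\nu:\Lambda(s)<\infty\}>0 .
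\]

\begin{lem}\label{PS}
Let $\bu_n$ be admissible solutions on intervals containing $0$, with $Q(\bu_n)\to\nu_c$. Suppose that their $Z$ norms on each side of $0$ tend to infinity. Then, modulo $G$, a subsequence of $\bu_n(0)$ converges in $L^2$.
\end{lem}

\begin{proof}
By Lemma \ref{local}(ii), we can apply Lemma \ref{lin}(ii) to one component of $\bu_n(0)$. After acting by $G$ and translating time, so that the initial time becomes $\tau_n$, we have along a subsequence
\[
\ph_n:=U(-\tau_n)\bu_n(\tau_n)\rightharpoonup\ph\ne0,\qquad p_n\to p,\qquad\tau_n\to\tau\in[-\infty,\infty].
\]
Suppose $Q(\ph)<\nu_c$, and fix a finite number
\[
\Lambda_0>\Lambda(Q(\ph))+\Lambda(\nu_c-Q(\ph)/2).
\]
Choose $J_n=[\tau_n,T_n]$ with $\|\bu_n\|_{Z(J_n)}=\Lambda_0$. We may assume $T_n\to T\in[-\infty,\infty]$. Let $J=(\tau,T)$, which may be empty. Redefine $\bu_n$ outside $J_n$ by the free flow, so that $\bu_n=U(t)\ph_n+\mathcal I[1_{J_n}\ff^{p_n}(\bu_n)]$ on $\R$.

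These functions are bounded in $X(\R)$ and locally in $L^2H^{1/2}$, and $\partial_t\bu_n$ is bounded in $L^\infty H^{-3}$. So a subsequence converges in $L^2_{loc}(\R^5)$ to some $\bv\in X(\R)$. By \eqref{lip} and Lemma \ref{avg}, $1_{J_n}\ff^{p_n}(\bu_n)\rightharpoonup1_J\ff^p(\bv)$ in $L^{3/2}$. Hence $\bv=U(t)\ph+\mathcal I[1_J\ff^p(\bv)]$.

Put $\bw_n=\bu_n-\bv$. For each $\ph'\in L^2$,
\begin{equation}\label{weak}
\sup_t|\langle U(-t)\bw_n(t),\ph'\rangle|\to0,
\end{equation}
since the functions $1_{(-\infty,t]}U(\cdot)\ph'$, $t\in\R$, form a precompact subset of $Z(\R)$. In particular $\bu_n(t)\rightharpoonup\bv(t)$, so $\bv$ is admissible on $J$. Its charge is $Q(\ph)$ at all times, and therefore $\|\bv\|_{Z(J)}\le\Lambda(Q(\ph))$. The set $\{U(-t)\bv(t):t\in\R\}$ is precompact in $L^2$. So \eqref{weak} also gives, uniformly on $J_n$,
\begin{equation}\label{dec}
\mathcal Q(\bw_n)=\mathcal Q(\bu_n)-\mathcal Q(\bv)+o(1)\le b-\omega Q(\ph)+o(1).
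\end{equation}

Next, with $\bg_n$ as in Lemma \ref{avg},
\[
\bw_n=U(t)(\ph_n-\ph)+\mathcal I[1_{J_n}\ff^{p_n}(\bw_n)]+\mathcal I[\bg_n+\bg_n'],\qquad|\bg_n'|\le C|\bv||\bw_n|,
\]
by \eqref{lip}. Since $|\bw_n|^{3/2}\rightharpoonup0$ in $L^2(\R^5)$, we have $\bg_n'\to0$ in $L^{3/2}$. By Lemmas \ref{avg} and \ref{local}(iii), $\bw_n$ is within $o(1)$ of an exact solution on $J_n$. That solution has charge $\nu_c-Q(\ph)+o(1)$, and it is admissible for large $n$ by \eqref{dec}. The triangle inequality now contradicts the choice of $\Lambda_0$.

Thus $Q(\ph)=\nu_c$ and $\ph_n\to\ph$ strongly. If $\tau=\pm\infty$, Lemma \ref{local}(ii) would bound the $Z$ norm on one side of $\tau_n$. So $\tau$ is finite and $\bu_n(\tau_n)$ converges.
\end{proof}

Let $\M$ be the set of pairs $(p,\ph)$ with $Q(\ph)=\nu_c$ whose maximal solution is admissible and has infinite $Z$ norm on each side of $0$. It is invariant under $G$ and under the flow.

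Sequences as in Lemma \ref{PS} exist by the definition of $\nu_c$, and their limits belong to $\M$. Indeed, by continuous dependence, the limit solution cannot have finite norm on either side. For the same reason, each time in its lifespan eventually lies in the interval of $\bu_n$, so admissibility passes to the limit. Thus $\M$ is nonempty, closed, and sequentially compact modulo $G$.

Convolution with a Gaussian is injective. Hence, for some $c_0>0$, every orbit of $G$ in $\M$ meets
\[
\M_0=\Big\{(p,\ph)\in\M:\ \sum_k\Big|\int\phi_ke^{-|x|^2}dx\Big|\ge c_0\Big\}.
\]
This set is compact, because for a sequence in $\M_0$ the group elements supplied by Lemma \ref{PS} cannot tend weakly to zero.

Take a solution $\bu$ from $\M$. Divide its lifespan into intervals $I_n=[t_n,t_{n+1}]$, $n\in\mathbb Z$, with $\|\bu\|_{Z(I_n)}=1$. For suitable $N_n>0$ and $\xi_n,x_n\in\R^4$ we have, on $I_n$,
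\begin{equation}\label{norm}
\bu(x,t)=N_n^2e^{i\sigma(\xi_n\cdot x-(t-t_n)|\xi_n|^2)}\,\bu^n\big(N_n(x-x(t)),N_n^2(t-t_n)\big),
\end{equation}
where $x(t)=x_n+2(t-t_n)\xi_n$ and $\bu^n$ starts in $\M_0$.

By compactness and continuous dependence, the lengths $T_n=N_n^2|I_n|$ are comparable to $1$. Moreover, $\{\bu^n(s):n\in\mathbb Z,\ 0\le s\le T_n\}$ is precompact in $L^2$, and $\{1_{[0,T_n]}\bu^n\}$ is precompact in $Z(\R)$. The elements of $G$ that send $\bu^n(T_n)$ to $\bu^{n+1}(0)$ therefore stay in a compact set. Thus
\begin{equation}\label{par}
|I_n|\sim N_n^{-2},\qquad N_{n+1}\sim N_n,\qquad|\xi_{n+1}-\xi_n|\le CN_n .
\end{equation}

\begin{lem}\label{select}
Up to reversing time, $\bu$ can be chosen so that $N_n\le1$ for $n\ge0$, and either $\sum_{n\ge0}N_n=\infty$ or $\lambda\in\{0,\infty\}$.
\end{lem}

\begin{proof}
Start from an element of $\M$ with $\lambda=\infty$ if there is one, and from any element otherwise. Let $n_i$ maximize $N_n$ over $0\le n\le2i$. Along a subsequence, the initial pairs of $\bu^{n_i}$ converge in $\M_0$. By a diagonal argument, so do the group elements relating $\bu^{n_i+n}$ to $\bu^{n_i}$, for each $n$. The limit solution has $N_n\le1$ for all $n\ge0$ or for all $n\le0$. The value $\lambda=\infty$ is preserved in this process.

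Suppose finally that $\M$ has no element with $\lambda=\infty$, and that the limit has $\lambda>0$. The parameters $\lambda N_n^{-2}$ of the $\bu^n$ are then bounded, by compactness of $\M_0$. So $\inf N_n>0$.
\end{proof}

We fix such a solution and write $F,\ff$ for $F^p,\ff^p$.

\subsection{A long-time estimate for finite differences}
Let $\xi(t)$ be affine on each $I_n$, with $\xi(t_n)=\xi_n$. For $h\in\R^4$ define
\[
\tau_h\bu(x,t)=e^{i\sigma\xi(t)\cdot h}\bu(x-h,t),\qquad\delta_h=\tau_h-1 .
\]
By \eqref{gauge}, $\tau_h\bu$ solves $(\mathrm S_p)$ with the additional source $\alpha\sigma(\xi'\cdot h)\tau_h\bu$. Its norm in $L^1(I_n;L^2)$ is at most $C|h|N_n$. By precompactness and \eqref{par}, there is a nondecreasing function $\varpi$, with $\varpi(0^+)=0$, such that
\begin{equation}\label{mod}
\|\delta_h\bu(t)\|_{L^2}\le\varpi(N_n|h|),\qquad t\in I_n .
\end{equation}

\begin{lem}\label{long}
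Let $I$ be a finite union of consecutive intervals $I_n$. Let $\Theta$ be the sum, and $N_{\min}$ the minimum, of the corresponding $N_n$. Then, with $C$ independent of $I$,
\[
\|\delta_h\bu\|_{X(I)}\le C\big(|h|\Theta+\varpi(N_{\min}/\Theta)\big)\quad\text{if }|h|\Theta\le1 .
\]
\end{lem}

\begin{proof}
Put $s=|h|\Theta$ and $\iota=\varpi(N_{\min}/\Theta)$. Given $\eta>0$, precompactness provides $C_\eta$ such that, for $t\in I_n\subset I$,
\[
|\bu|+|\tau_h\bu|\le C_\eta N_n^21_{B(t)}+r_h,\qquad\|r_h(t)\|_{L^2}\le\eta,
\]
where $B(t)=\{|x-x(t)|\le C_\eta/N_n\}$. Define
\[
\|\bw\|_Y^2=\sum_{I_n\subset I}N_n^2\int_{I_n}\int_{B(t)}|\bw|^2\,dx\,dt .
\]
By \eqref{lip} and H\"older's inequality,
\[
\|\ff(\tau_h\bu)-\ff(\bu)\|_{L^2(I;L^{4/3})}\le C\eta\|\delta_h\bu\|_{X(I)}+C_\eta'\|\delta_h\bu\|_Y .
\]
Apply the endpoint Strichartz estimate to $\delta_h\bu$, starting from an interval on which $N_n=N_{\min}$, and fix $\eta$ small. We obtain
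\begin{equation}\label{l1}
\|\delta_h\bu\|_{X(I)}\le C(\iota+s+\|\delta_h\bu\|_Y).
\end{equation}

Suppose that on each $I_n\subset I$ a function $\bw$ is bounded by $A$ in $L^\infty L^2$, and solves the free equation with a source bounded by $A$ in $L^1L^2$. In the variables of \eqref{norm}, $\tau_h$ is a translation by $N_nh$ times a phase $1+O(N_n|h|)$. Lemma \ref{lin}(i) thus bounds the $n$-th term of $\|\delta_h\bw\|_Y^2$ by $CA^2N_n|h|$. Hence $\|\delta_h\bw\|_Y\le CAs^{1/2}$.

Since $\|\bu\|_{X(I_n)}\le C$, this applies to $\bw=\bu$ with $A=C$. It also applies to $\bw=\delta_h\bu$ with $A=C(\|\delta_h\bu\|_{X(I)}+s)$. Using $2\delta_h=\delta_{2h}-\delta_h^2$ and \eqref{l1}, we get
\[
\|\delta_h\bu\|_Y\le Cs^{1/2},\qquad\|\delta_h\bu\|_Y\le\tfrac12\|\delta_{2h}\bu\|_Y+Cs^{1/2}\big(\iota+s+\|\delta_h\bu\|_Y\big).
\]
Let $y(h)=\|\delta_h\bu\|_Y/s$ and fix a small $s_0$. Then $y(h)\le C$ for $s_0\le s\le1$, while for $s<s_0$
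\[
(1-Cs^{1/2})\,y(h)\le y(2h)+Cs^{1/2}+C\iota s^{-1/2}.
\]
Iterating along $h,2h,4h,\dots$ gives $y(h)\le C(1+\iota s^{-1/2})$. Now insert this in \eqref{l1}.
\end{proof}

\subsection{Exclusion of the minimal solution}
We show that the series $\sum_{n\ge0}N_n$ can neither converge nor diverge.

\begin{lem}\label{cascade}
We have $\sum_{n\ge0}N_n=\infty$.
\end{lem}

\begin{proof}
Otherwise $\Theta_n=\sum_{i\ge n}N_i\to0$, and $\xi_n$ converges by \eqref{par}. After a boost its limit is $0$. Apply Lemma \ref{long} on $[t_n,t_M]$ and let $M\to\infty$. This gives $\|\delta_h\bu(t_n)\|_{L^2}\le C|h|\Theta_n$ for small $h$, so that
\[
\|\nabla(e^{-i\sigma\xi_n\cdot x}\bu(t_n))\|_{L^2}\le C\Theta_n .
\]
Thus $\bu$ is an $H^1$ solution and $K(\bu(t_n))\to0$. By Lemma \ref{select}, $F$ does not depend on $t$, so $K-2\int F$ is conserved. It tends to zero along $t_n$, hence vanishes. Then \eqref{coerp} forces $\bu=0$, a contradiction.
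\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We derive a contradiction from Lemma \ref{cascade}. Let $I=[t_0,t_M]$ and $\Theta=\sum_{0\le n<M}N_n$. We shall choose $R$ large, then an integer $d$ large, then $\eps$ small, and finally let $M\to\infty$, so that $\Theta\to\infty$. The constants $c,C$ do not depend on these parameters.

\smallskip\noindent\emph{Step 1. A slowly varying scale.}
The following is a closed form of the smoothing procedure in \cite{D2}. Set
\[
\tilde N_n=\max_{W\ni n}\ \min_{i\in W}N_i,\qquad\tilde\Theta=\sum_{0\le n<M}\tilde N_n,
\]
where $W$ runs over the blocks of $d$ consecutive nonnegative integers. Then $C^{-d}N_n\le\tilde N_n\le N_n\le1$.

If $\tilde N_{n+1}<\tilde N_n$, an optimal block $W$ for $n$ ends at $n$, and comparison with $W+1$ gives $\tilde N_{n+1}=N_{n+1}$. Symmetrically, $\tilde N_n<\tilde N_{n+1}$ implies $\tilde N_n=N_n$. So whenever $\tilde N_n\ne\tilde N_{n+1}$, both are comparable to $N_n$.

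Each set $\{n:\tilde N_n>s\}$ is a union of blocks. Counting its endpoints in $[0,M]$ and integrating over $s\in(0,1)$ gives $\sum_{0\le n<M}|\tilde N_{n+1}-\tilde N_n|\le2+2\tilde\Theta/d$. Let $\mu(t)$ be affine on each $I_n$, with $\mu(t_n)=R^{-2}\tilde N_n$. Then $\mu\sim R^{-2}\tilde N_n$ on $I_n$, and by \eqref{par}
\begin{equation}\label{scale}
\int_I\Big(\mu^3+\frac{\mu'^2}{\mu^3}\Big)dt\le CR^{-6}\tilde\Theta+CR^2\big(1+\tilde\Theta/d\big).
\end{equation}

\smallskip\noindent\emph{Step 2. Regularization.}
Let $\varphi\ge0$ be smooth, supported in the unit ball and of integral one. Put
\[
h_0=\eps/\Theta,\qquad\bw=\int\varphi(h)\,\tau_{h_0h}\bu\,dh,\qquad\nabla_\xi=\nabla-i\sigma\xi(t).
\]
Then $\nabla_\xi\bw=h_0^{-1}\int\nabla\varphi(h)\,\delta_{h_0h}\bu\,dh$. For large $M$, Lemma \ref{long} gives $\|\delta_h\bu\|_{X(I)}\le C\eps$ for $|h|\le h_0$. Together with \eqref{mod}, this yields
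\begin{equation}\label{w1}
\|\bw-\bu\|_{X(I)}\le C\eps,\qquad\|\nabla_\xi\bw\|_{X(I)}\le C\Theta,\qquad\|\nabla_\xi\bw\|_{L^\infty(I;L^2)}=o(\Theta).
\end{equation}
The function $\bw$ satisfies the equation of Lemma \ref{laws} with $\bg=\bg_1+\bg_2$, where
\[
\bg_1=\int\varphi(h)\,\ff(\tau_{h_0h}\bu)\,dh-\ff(\bw),\qquad\bg_2=h_0\,\alpha\sigma\int\varphi(h)(\xi'\cdot h)\,\tau_{h_0h}\bu\,dh .
\]
From now on $\rho,j,S,q,r$ refer to $\bw$. We claim that
\begin{equation}\label{w2}
\|\bg_1\|_{L^2(I;L^{4/3})}+\|\bg_2\|_{L^1(I;L^2)}+\|q\|_{L^1(\R^4\times I)}\le C\eps .
\end{equation}
The first two bounds follow from \eqref{lip} and \eqref{par}, and the second controls the contribution of $\bg_2$ to $q$. Write $\bz=\tau_{h_0h}\bu$ and $\bz'=\tau_{h_0h'}\bu$. By \eqref{gauge} and symmetrization, the contribution of $\bg_1$ to $q$ is
\[
\iint\varphi(h)\varphi(h')\,\im\sum_k\sigma_k(\overline z_k-\overline z_k')\big(f_k(\bz)-f_k(\bz')\big)\,dh\,dh' .
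\]
Its $L^1$ norm is at most $C\sup_{|h|\le h_0}\|\delta_h\bu\|_{L^2L^4}^2\le C\eps^2$. This proves \eqref{w2}.

\smallskip\noindent\emph{Step 3. The interaction Morawetz identity.}
With $a(z)=(1+|z|^2)^{1/2}$, define
\[
\mathcal A(t)=\iint(\nabla a)(\mu(x-y))\cdot j(x)\rho(y)\,dx\,dy .
\]
Since $\nabla a$ is odd, $j$ may be replaced by $j-\xi\rho=\sum_k\alpha_k\im(\overline w_k(\nabla_\xi\bw)_k)$. So $\sup_I|\mathcal A|=o(\Theta)$ by \eqref{w1}. Let $\mathsf H=(D^2a)(\mu(x-y))\ge0$, let $\mathsf v=(j/\rho)(x)-(j/\rho)(y)$, and set
\[
\mathsf T=S(x)\rho(y)+S(y)\rho(x)-j(x)\otimes j(y)-j(y)\otimes j(x).
\]
From $j\otimes j\le\rho S$ we get $\mathsf T\ge\rho(x)\rho(y)\,\mathsf v\otimes\mathsf v$. By Lemma \ref{laws} and symmetrization in $x,y$,
\begin{align*}
\mathcal A'={}&\mu\iint\big(\mathsf H:\mathsf T-\tr\mathsf H\;F(\bw(x))\rho(y)\big)+O(\mu^3)\\
&+\frac{\mu'}2\iint\mathsf H(x-y)\cdot\mathsf v\,\rho(x)\rho(y)+\mathcal R .
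\end{align*}
Using oddness once more, the contribution of the sources can be written as
\[
\mathcal R=\iint(\nabla a)(\mu(x-y))\cdot\big[(r-\xi q)(x)\rho(y)+(j-\xi\rho)(x)q(y)\big].
\]
Here $r-\xi q=\nabla\re(\overline\bw\cdot\bg)-2\re(\overline\bg\cdot\nabla_\xi\bw)$. Integrate the gradient by parts, which produces a factor $O(\mu)$, and note that $\|\mu\bw\|_{X(I)}^2\le C\sum_{0\le n<M}N_n^2\le C\Theta$. Then \eqref{w1} and \eqref{w2} give
\[
\int_I|\mathcal R|\,dt\le C\eps\Theta+o(\Theta).
\]
Since $D^2a(z)z\cdot z\le1$, the Cauchy--Schwarz inequality bounds the term containing $\mu'$ by $\frac\delta4\mu\iint\mathsf H:\mathsf T+C\mu'^2/\mu^3$. Hence
\begin{equation}\label{mor}
\int_I\mu\,\mathcal D\,dt\le C\int_I\Big(\mu^3+\frac{\mu'^2}{\mu^3}\Big)dt+C\eps\Theta+o(\Theta),
\end{equation}
where
\[
\mathcal D=\iint\big((1-\tfrac\delta4)\,\mathsf H:\mathsf T-\tr\mathsf H\;F(\bw(x))\rho(y)\big).
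\]

\smallskip\noindent\emph{Step 4. A lower bound for $\mathcal D$.}
For $t\in I_n$, let $B$ be the ball with center $x(t)$ and radius $R/N_n$. Let $\chi$ be a cutoff equal to $1$ on $B$ and supported in $2B$. On $2B\times2B$ we have $\mu|x-y|\le C/R$, so $\mathsf H=\mathrm{Id}+O(R^{-2})$. For large $R$ it follows that, for all $x,y$,
\begin{gather*}
(1-\tfrac\delta4)\mathsf H\ge(1-\tfrac\delta2)\chi^2(x)\chi^2(y)\,\mathrm{Id},\\
|\tr\mathsf H-4\chi^3(x)\chi^2(y)|\le C\big(R^{-2}+1_{B^c}(x)+1_{B^c}(y)\big).
\end{gather*}
Put $\zeta=\int\chi^2j\big/\int\chi^2\rho$ and $\tilde\bw=\chi e^{-i\sigma\zeta\cdot x}\bw$. Completing the square and integrating by parts,
\[
\iint\chi^2(x)\chi^2(y)\tr\mathsf T=2Q(\tilde\bw)K(\tilde\bw)+O(N_n^2R^{-2}).
\]
As $\|\tilde w_k\|_{L^2}\le\|u_k\|_{L^2}$ for each $k$, inequality \eqref{coerp} applies to $\tilde\bw$. We obtain
\[
\mathcal D\ge\delta Q(\tilde\bw)K(\tilde\bw)-C\frac{N_n^2}{R^2}-C\int_{B^c}|\bw|^3-C\Big(R^{-2}+\int_{B^c}|\bw|^2\Big)\int|\bw|^3 .
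\]
By precompactness and \eqref{w1}, a ball of radius $C/N_n$ carries at least half of $\nu_c$ in the charge of $\tilde\bw$. So the first term is at least $cN_n^2$, by \eqref{unc}. For the same reasons, the integrals over $I_n$ of the remaining terms tend to zero as $R\to\infty$ and $\eps\to0$, uniformly in $n$. Therefore $\int_I\mu\mathcal D\,dt\ge cR^{-2}\tilde\Theta$ for large $R$ and small $\eps$.

Combining this with \eqref{scale} and \eqref{mor}, we find
\[
cR^{-2}\tilde\Theta\le CR^{-6}\tilde\Theta+CR^2(1+\tilde\Theta/d)+C\eps\Theta+o(\Theta).
\]
Choose $R$ and then $d$ so that the multiples of $\tilde\Theta$ on the right are absorbed. Since $\tilde\Theta\ge C^{-d}\Theta$, dividing by $\Theta$ and letting $M\to\infty$ gives $cR^{-2}C^{-d}\le C\eps$. This is false for small $\eps$. Hence $\Lambda(\nu)<\infty$, which proves Theorem \ref{bound} and completes the proof of Theorem \ref{main}.
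\end{proof}

\end{document}
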